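\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\singsupp}{\mathop{\mathrm{sing\,supp}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\bepr}{\noindent{\bf Proof. }}
\newcommand{\enpr}{\hfill\rule{.5em}{.5em}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A Toeplitz--Hausdorff theorem for hyperbolic polynomials\\
and the sharp bound for lacunas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a homogeneous hyperbolic polynomial in $d+1$ variables, and
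let $E_\alpha$ be the inverse Laplace transform of $P^{-\alpha}$, where
$2\alpha$ is a positive integer. The trace of $E_\alpha$ at time one
extends the numerical measure of a matrix. We prove that the support of
$E_\alpha$ is the whole propagation cone if $d\le2\alpha$, and that its
singular support is the whole wave front surface if $d\le2\alpha+1$.
Nothing is assumed about the degree or the singularities of $P$, and
both bounds are optimal for every such $\alpha$. This gives the sharp
form of two theorems of Atiyah, Bott and G\aa rding, which were
established for sufficiently high powers of $P$. We also show that
Petrovsky's topological condition characterizes all the regions where
the fundamental solution of $P(\partial)^k$ is polynomial if
$d\le2k+1$, with no stability assumption. The proofs use the mixed
Hodge structure of the complement of the characteristic variety.
\end{abstract}

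\section{Introduction}\label{s:intro}

A real homogeneous polynomial $P$ of degree $m\ge1$ on $\R^{d+1}$ is
{\em hyperbolic} in the direction $e_0=(1,0,\dots,0)$ if $P(e_0)\ne0$
and the roots of $t\mapsto P(\xi+te_0)$ are real for every real $\xi$.
We normalize $P(e_0)=1$. The component $C$ of $\{P\neq0\}$ containing
$e_0$ is a convex cone, $P$ is hyperbolic in every direction of $C$, and
$P$ has no zero in $C+i\R^{d+1}$ \cite{Gar}. The closed dual cone $K$ of
$C$ is the {\em propagation cone}. For $\alpha\in\C$, the {\em Riesz
distribution} $E_\alpha=E_\alpha(P)$ is the tempered distribution
supported in $K$ such that
\begin{equation}\label{def:E}
  \int e^{-x\cdot\zeta}E_\alpha(x)\dd x \,=\, P(\zeta)^{-\alpha}~,
  \qquad \zeta\in C+i\R^{d+1}~.
\end{equation}
It is entire in $\alpha$ and homogeneous of degree $m\alpha-d-1$ in $x$
\cite{ABG1}. For $k\in\N^*$, $E_k$ is the forward fundamental solution
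of $P(\partial)^k$. We define the {\em numerical range} of $P$, and its
{\em numerical measure} of order $\alpha>0$, by
\[
  W(P)\,=\,\{y\in\R^d\,|\,(1,y)\in K\}~,\qquad
  \mu_P^\alpha\,=\,\Gamma(m\alpha)\,E_\alpha(1,\cdot)~.
\]
The set $W(P)$ is compact and convex. In spite of its name,
$\mu_P^\alpha$ is in general only a real distribution supported in
$W(P)$.

The terminology comes from the case where
\begin{equation}\label{eq:det}
  P(\zeta)\,=\,\det(\zeta_0I_m+\zeta_1A_1+\dots+\zeta_dA_d)
\end{equation}
for some Hermitian matrices $A_j$. Writing $1/P$ as a Gaussian integral
over $\C^m$, one sees that $\mu_P^1$ is the law of
$(\langle A_ju,u\rangle)_{j}$ for a uniformly distributed unit vector
$u$. Real and quaternionic matrices correspond in the same way to
$\alpha=\frac12$ and $\alpha=2$. For $d=2$, $\mu_P^1$ is the measure
$\mu_A$ attached by Gallay and Serre \cite{GS} to $A=A_1+iA_2$, and the
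equality $\supp\mu_P^1=W(P)$ is the convexity theorem of Toeplitz and
Hausdorff. Gallay and Serre found regions where the density of $\mu_A$
is polynomial, related them to the lacunas of a hyperbolic system, and
conjectured that the singular support of $\mu_A$ is the whole set of
critical values of $u\mapsto\langle Au,u\rangle$. In their last section
they proposed to study $\mu_P^1$ (defined there, up to a reflection, by
its Radon transform) for all hyperbolic polynomials. They noticed that
convexity of the support fails for the wave operator when $d=3$.

In this generality no matrix model is available, since there are
hyperbolic polynomials no power of which has the form \eqref{eq:det}
\cite{Bra}. The questions belong instead to the theory of lacunas.
Petrovsky \cite{Pet} found a topological condition under which the
fundamental solution is polynomial in a given region, and proved it to
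be necessary for lacunas that are stable under perturbations of $P$.
Atiyah, Bott and G\aa rding \cite{ABG1,ABG2} extended the theory to
multiple characteristics. They defined a {\em wave front surface}
$\Sigma\subset K$, and proved that
\[
  \supp E_k=K\qquad\hbox{and}\qquad\singsupp E_k=\Sigma
\]
for all sufficiently large $k$. Their argument uses Grothendieck's
algebraic de Rham theorem \cite{Gro}, which does not say how large $k$
must be. More recently, Wei \cite{Wei} proved that $E_\alpha$ is
positive in the relative interior of $K$ for $\alpha\ge4096(d+1)^2$.

In this paper we find the exact range in which these two equalities hold
for all $P$. Let $2\alpha\in\N^*$ and $k\in\N^*$.

\smallskip\noindent{\bf 1.} ({\em The support}) If $d\le2\alpha$, then
$\supp E_\alpha=K$, that is, $\supp\mu_P^\alpha=W(P)$
(Theorem~\ref{th:supp}). In particular the operator $P(\partial)^k$ has
no lacuna in $2k$ or fewer space dimensions. In dimension $2k+1$, the
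$k$-th power of the wave operator obeys Huygens' principle.

\smallskip\noindent{\bf 2.} ({\em The singular support}) If
$d\le2\alpha+1$, then $\singsupp E_\alpha=\Sigma$
(Theorem~\ref{th:sing}). This can fail when $d=2\alpha+2$.

\smallskip\noindent{\bf 3.} ({\em The polynomial regions}) If
$d\le2k+1$, then $E_k$ is polynomial in a component of
$K\setminus\Sigma$ if and only if Petrovsky's condition holds there.
This can be tested on finitely many derivatives of $E_k$ at a single
point (Theorem~\ref{th:poly}).

\smallskip
For $\alpha=1$ these are statements in low dimensions, where results of
this kind go back to \cite{ABG2}. Thus the conjecture of Gallay and
Serre, which follows from the second statement, can also be extracted
from that work. To our knowledge, the optimal bounds for general
$\alpha$ are new.

The proofs start from the fact, due to Herglotz, Petrovsky and Leray,
that the derivatives of $E_k$ are periods of rational forms with a pole
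of order $k$ along $\{P=0\}$. By a theorem of Deligne and Dimca
\cite{DD}, these forms span a space containing a step of the Hodge
filtration. This alone would give the first statement for $k\ge d$. We
gain a factor of two because the cycles are real, so that they also
annihilate the conjugate filtration, and because the lowest weight is
absent from the cohomology of a hypersurface complement. For nonsingular
hypersurfaces, the comparison of the filtrations is due to Griffiths
\cite{Gri}, and this use of complex conjugation is classical.

Our method does not control the sign of $E_\alpha$. We expect that
$\mu_P^\alpha\ge0$ for all real $\alpha>0$ with $d\le2\alpha+1$, but we
have not been able to prove this.

Section~\ref{s:general} collects general facts about Riesz
distributions. Section~\ref{s:rep} contains the representation formula,
and Section~\ref{s:hodge} the result from Hodge theory. The main
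theorems are proved in Section~\ref{s:main}, and their optimality is
discussed in Section~\ref{s:examples}. Section~\ref{s:persp} lists what
remains open.

\section{General properties of the numerical measure}\label{s:general}

\subsection{Elementary facts}\label{ss:elem}

The following facts are standard, see \cite{Gar,ABG1}. Given $e\in C$
and $\theta\in\R^{d+1}$, write
\[
  P(e+t\theta)\,=\,P(e)\prod_{j=1}^m(1+t\lambda_j(\theta))~,\qquad
  \lambda_1(\theta)\le\dots\le\lambda_m(\theta)~.
\]
The functions $\lambda_j$ are positively homogeneous and Lipschitz. The
quadratic form $H=\sum_j\lambda_j^2$ is the Hessian of $-\log P$ at $e$,
and
\begin{equation}\label{eq:lower}
  |P(e+i\theta)|\,\ge\,P(e)\,(1+H(\theta))^{1/2}~.
\end{equation}
The kernel $\Lambda$ of $H$ is the space of translations leaving $P$
invariant, and $K$ spans $\Lambda^\perp$. We call $P$ {\em complete} if
$\Lambda=\{0\}$. In general $P$ induces a complete polynomial on
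$\R^{d+1}/\Lambda$, and $E_\alpha$ is the image of its Riesz
distribution under the inclusion of $\Lambda^\perp$ in $\R^{d+1}$.

If $\pi:\R^d\to\R^{d'}$ is linear and $P'(\zeta_0,\zeta')=
P(\zeta_0,\pi^\top\zeta')$, then \eqref{def:E} and convex duality give
\begin{equation}\label{eq:proj}
  \mu_{P'}^\alpha\,=\,\pi_*\mu_P^\alpha~,\qquad W(P')\,=\,\pi(W(P))~.
\end{equation}

\subsection{Localization and the wave front surface}

For a real vector $\xi\ne0$, the {\em localization} $P_\xi$ is the
lowest nonzero homogeneous part of $\zeta\mapsto P(\xi+\zeta)$. We use
three results from \cite[Sections 3 and 5]{ABG1}, see also
\cite[Sections 8.7 and 12.6]{Hor}.

\smallskip\noindent{\bf L1:} $P_\xi$ is hyperbolic in the direction
$e_0$ and invariant under translations along $\xi$. Its cone $C_\xi$
contains $C$.

\smallskip
We rescale so that $P_\xi(e_0)=1$, denote by $K_\xi$ the dual cone of
$C_\xi$, and set $\Sigma=\bigcup_{\xi\ne0}K_\xi$. If $P(\xi)\neq0$, then
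$P_\xi=1$, $C_\xi=\R^{d+1}$, $K_\xi=\{0\}$ and $E_\alpha(P_\xi)=\delta_0$.

\smallskip\noindent{\bf L2:} The set $\mathcal O=\{(\xi,\theta)\,|\,
\xi\ne0,\ \theta\in C_\xi\}$ is open. For each compact subset of
$\mathcal O$ there is $t_0>0$ such that $P(t\theta+i\xi)\ne0$ whenever
$(\xi,\theta)$ belongs to that subset and $0<t\le t_0$.

\smallskip\noindent{\bf L3:} $\Sigma$ is a closed, nowhere dense cone,
and $\partial K\subset\Sigma\subset K$.

\smallskip
The next lemma is the localization theorem of \cite{ABG1}. We include
the proof, as we need it for fractional powers.

\begin{lemma}\label{lem:loc}
If $\alpha>0$ and $\xi\ne0$, then $\supp E_\alpha(P_\xi)\subset
\singsupp E_\alpha(P)$.
\end{lemma}

\bepr
The polynomials $P_t(\zeta)=P(\zeta+it\xi)/P(e_0+it\xi)$ converge to
$P_\xi$ as $t\to+\infty$. Since the $\lambda_j$ are Lipschitz,
\[
  |P_t(e_0+i\theta)|^{-1}\,=\,\prod_{j=1}^m
  \frac{|1+i\lambda_j(t\xi)|}{|1+i\lambda_j(t\xi+\theta)|}
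  \,\le\,c\,(1+|\theta|)^m
\]
uniformly in $t$. Now $P_t^{-\alpha}$ is the Laplace transform of
$P(e_0+it\xi)^\alpha e^{-itx\cdot\xi}E_\alpha(P)$. By Fourier inversion
and dominated convergence, these distributions tend to
$E_\alpha(P_\xi)$. On an open set where $E_\alpha(P)$ is smooth they
tend to zero, because the Fourier transform of a test function decays
faster than any power of $t$.
\enpr

\section{A representation formula}\label{s:rep}

We derive here a version of the Herglotz--Petrovsky--Leray formulas
\cite[Section 7]{ABG1} which covers all exponents at once. The
deformation of the contour by a vector field is taken from that
reference.

In this section $P$ is complete, $d\ge1$, and $x\in K\setminus\Sigma$.
By L3, $x$ is interior to $K$. Put $\ell(\zeta)=x\cdot\zeta$. The set
$C\cap\{\ell=1\}$ is bounded and $P$ vanishes on its boundary, so $P$
attains its maximum over this set at some point $e$. Let
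$X\subset\R^{d+1}$ be the kernel of $\ell$, with orthonormal coordinates
$z_1,\dots,z_d$ and oriented unit sphere $S$. On the complexification
$X_\C$ we use the Euler form
\[
  \Omega_X\,=\,\sum_{j=1}^d(-1)^{j-1}z_j\dd z_1\wedge\dots\wedge
  \widehat{\dd z_j}\wedge\dots\wedge\dd z_d~.
\]

\begin{lemma}\label{lem:field}
Let $\Delta=\{t\in\C\,|\,|\Im t|\le\Re t\le2\}$. There is a smooth map
$v:S\to X$ such that
\[
  P\bigl(T(se+tv(\eta)+i\eta)\bigr)\,\ne\,0
\]
for all $\eta\in S$, all $(s,t)\in[0,\infty)\times\Delta$ other than
$(0,0)$, and all real matrices $T$ close enough to the identity.
\end{lemma}

\bepr
Let $\eta\in S$. Since $x\notin K_\eta$, the form $\ell$ takes a
negative value on the convex cone $C_\eta$, which also contains $e$.
Hence $C_\eta$ meets $X$. As $\mathcal O$ is open, a partition of unity
gives a smooth map $v_0$ with $v_0(\eta)\in C_\eta\cap X$. If $a_0>0$ is
small and $T$ ranges over a small compact neighborhood of the identity,
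the pairs
\[
  \Bigl(T(\eta+av_0(\eta)),\ T((1-a')e+a'v_0(\eta))\Bigr)~,\qquad
  \eta\in S,\quad |a|\le a_0,\quad 0\le a'\le1~,
\]
form a compact subset of $\mathcal O$. Let $t_0$ be given by L2, and take
$v=\epsilon v_0$ with $0<2\epsilon\le\min(a_0,t_0/2)$. For
$s\le t_0/2$, the claim follows from L2 with $a=\epsilon\Im t$. For
$s\ge t_0/2$, the real part of $T(e+(tv+i\eta)/s)$ belongs to $C$ if
$\epsilon$ is small enough, and the claim holds again.
\enpr

We set $w(\eta)=v(\eta)+i\eta\in X_\C$. For a homogeneous polynomial $R$
of degree $j$, we define
\begin{equation}\label{def:g}
  g(s)\,=\,\int_S(RP^{-\alpha})(se+w(\eta))\;w^*\Omega_X~,\qquad
  \lambda\,=\,m\alpha-d-j~.
\end{equation}
The branch of $\log P(se+w)=m\log s+\log P(e+w/s)$ is fixed by
continuity from $s=+\infty$. By Lemma~\ref{lem:field}, $g$ is
holomorphic near $[0,\infty)$, and $s^{\lambda-1}g(s)=O(s^{-d-1})$ at
infinity.

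\begin{prop}\label{prop:rep}
For every $\alpha\in\C$, $E_\alpha$ is real-analytic near $x$, and
\begin{equation}\label{eq:rep}
  R(\partial)E_\alpha(x)\,=\,\frac{c}{\Gamma(\lambda)}
  \int_0^\infty s^{\lambda-1}g(s)\dd s~,
\end{equation}
where $c\ne0$ is independent of $R$ and $\alpha$. If $\Re\lambda\le0$,
the right-hand side is defined by analytic continuation. For
$\lambda=-n$ with $n\in\N$, it equals $c\,(-1)^ng^{(n)}(0)$.
\end{prop}

\bepr
Suppose first that $\alpha$ is real and large. By \eqref{eq:lower}, the
inversion formula converges absolutely. For some $c_0>0$ it reads
\[
  R(\partial)E_\alpha(x)\,=\,\frac{c_0}{2\pi i}\int_{1+i\R}\exp(\sigma)
  \int_X(RP^{-\alpha})(\sigma e+i\eta)\dd\eta\dd\sigma~.
\]
The inner integral is holomorphic for $\Re\sigma>0$ and homogeneous of
degree $-\lambda$ for $\sigma>0$, so it is a constant multiple of
$\sigma^{-\lambda}$. Therefore
\begin{equation}\label{eq:slice}
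  R(\partial)E_\alpha(x)\,=\,\frac{c_0}{\Gamma(\lambda)}
  \int_X(RP^{-\alpha})(e+i\eta)\dd\eta~.
\end{equation}

We deform the contour into $\{e+r(tv(\eta)+i\eta)\,|\,r\ge0,\
\eta\in S\}$, with $t$ going from $0$ to $1$. For fixed $r$ and $\eta$,
every root $t'$ of the polynomial $t\mapsto P(e+r(tv+i\eta))$ lies
outside $\Delta$, hence $|t-t'|\ge|t'|/2$ for $t\in[0,1]$. Thus
\[
  |P(e+r(tv+i\eta))|\,\ge\,2^{-m}|P(e+ir\eta)|\,\ge\,c_1(1+r)~.
\]
We apply Stokes' formula to the closed form
$RP^{-\alpha}\dd z_1\wedge\dots\wedge\dd z_d$. The boundary term at
radius $r$ is $O(r^{d+j-\alpha})$, so the integral does not depend on
$t$. At $t=1$ the volume form is $r^{d-1}\dd r\wedge w^*\Omega_X$, and
the substitution $s=1/r$ gives \eqref{eq:rep} with $c=i^{-d}c_0$.

For $x'$ near $x$, choose a matrix $T$ depending analytically on $x'$,
equal to the identity at $x$, and such that $T^\top x'=x$. By
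Lemma~\ref{lem:field}, the same calculation expresses
$R(\partial)E_\alpha(x')$ as $\det T$ times the right-hand side of
\eqref{eq:rep}, with $P,R$ replaced by $P\circ T$, $R\circ T$. This
expression is analytic in $x'$ and entire in $\alpha$. To see it, expand
$g$ in a Taylor series on a small interval $[0,\delta]$, and use the
variable $r=1/s$ on $[\delta,\infty)$. The poles produced by the
expansion cancel against the zeros of $1/\Gamma(\lambda)$, with the
stated values. Since $E_\alpha$ is entire as a distribution, the
identity extends to all $\alpha$.
\enpr

\begin{lemma}\label{lem:large}
$E_\beta(x)>0$ for all sufficiently large real $\beta$.
\end{lemma}

\bepr
By the choice of $e$, the differential of $\log P$ at $e$ vanishes on
$X$. Hence $P(e)^\beta P(e+i\beta^{-1/2}\eta)^{-\beta}$ tends to
$\exp(-H(\eta)/2)$ for each $\eta\in X$. For $\beta\ge d+1$ its modulus
is at most $(1+H(\eta)/(d+1))^{-(d+1)/2}$, by \eqref{eq:lower}. As
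$E_\beta(x)$ is real, the result follows from \eqref{eq:slice} and
dominated convergence.
\enpr

Formula \eqref{eq:rep} has a projective meaning. Let $\Omega$ be the
Euler form of $\C^{d+1}$. The expression
\begin{equation}\label{eq:form}
  R\,\ell^{\lambda-1}P^{-\alpha}\,\Omega
\end{equation}
is homogeneous of degree zero, so it defines a (possibly multivalued)
$d$-form on the complex projective space $\PP^d$. Its pullback by
$(s,\eta)\mapsto[se+w(\eta)]$, integrated over $S$, is a fixed nonzero
multiple of $s^{\lambda-1}g(s)\dd s$. We introduce the chains
\[
  D_x=\{[se+w(\eta)]\,|\,0\le s\le\infty,\ \eta\in S\}~,\qquad
  b_x=\{[w(\eta)]\,|\,\eta\in S\}~.
\]
The end $s=\infty$ is collapsed to the point $[e]$, so $D_x$ is the
image of a $d$-ball in $\PP^d\setminus\{P=0\}$. We orient it so that
$\partial D_x=b_x$. Up to normalization, $b_x$ is the Petrovsky cycle of
\cite{ABG1}. {\em Petrovsky's condition} at $x$ is
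\begin{equation}\label{eq:Pet}
  [b_x]=0\quad\hbox{in}\quad
  H_{d-1}\bigl(\PP(X_\C)\setminus\{P=0\},\R\bigr)~.
\end{equation}

\section{Real cycles and poles of low order}\label{s:hodge}

Hyperbolicity plays no role in this section. Let $Q$ be a nonzero
homogeneous polynomial of degree $h\ge1$ on $\C^{N+1}$, let $\Omega$ be
the Euler form, and let $V=\PP^N\setminus\{Q=0\}$. We recall three
theorems.

\smallskip\noindent{\bf H1} (Deligne \cite[Section 3.2]{Del}){\bf :}
$H^N(V)$ carries a mixed Hodge structure, with a rational weight
filtration $W_\bullet$ and a Hodge filtration $F^\bullet$. Its weights
are at least $N$, and $W_N$ is the image of $H^N(\overline V)$ for any
smooth compactification $\overline V$ of $V$.

\smallskip\noindent{\bf H2} (Deligne and Dimca \cite{DD}, see also
\cite[Chapter 6]{Dim}){\bf :} For $k\ge1$, every class in
$F^{N+1-k}H^N(V,\C)$ is represented by a form $RQ^{-k}\Omega$, with $R$
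homogeneous of degree $kh-N-1$. The singularities of $\{Q=0\}$ are
arbitrary. The result is stated there for reduced $Q$, which implies the
general case.

\smallskip\noindent{\bf H3} (Grothendieck \cite{Gro}){\bf :} Every
complex cohomology class of a smooth affine variety is represented by a
regular algebraic form.

\smallskip
Let $2\alpha\in\N^*$, and assume that $h\alpha\in\Z$. If $\alpha$ is an
integer, we put $\tilde V=V$, and $\gamma^-=\gamma$ for any chain
$\gamma$. Otherwise $h$ is even, and we let $\tilde V\to V$ be the
unramified double cover
\[
  \tilde V\,=\,\{(\zeta,t)\,|\,t^2=Q(\zeta)\ne0\}\,\big/\,
  \bigl((\zeta,t)\sim(a\zeta,a^{h/2}t),\ a\in\C^*\bigr)~.
\]
We then write $Q^{1/2}=t$, and we put
$\gamma^-=\frac12(\gamma-\iota_*\gamma)$, where $\iota$ is the
involution $t\mapsto-t$. In both cases, if $\beta\in\alpha+\Z$ and $R$
is homogeneous of degree $h\beta-N-1$, then $RQ^{-\beta}\Omega$ is a
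regular $N$-form on $\tilde V$. It is closed, and it has the same
integral over $\gamma$ and over $\gamma^-$.

\begin{prop}\label{prop:hodge}
Assume that $N\le2\alpha$. Let $\gamma$ be an $N$-cycle in $\tilde V$
with real coefficients such that
\begin{equation}\label{eq:vanish}
  \int_\gamma RQ^{-\alpha}\Omega\,=\,0
\end{equation}
for all homogeneous $R$ of degree $h\alpha-N-1$. Then $[\gamma^-]=0$ in
$H_N(\tilde V,\R)$.
\end{prop}

\bepr
The case $N=0$ is obvious, so we assume that $N\ge1$.

\smallskip\noindent{\bf 1.} {\em $\alpha=k$ is an integer.} The
polynomial $Q$ trivializes $\mathcal O(h)$ on $V$, so the hyperplane
class vanishes in the rational cohomology of $V$. By H1 with
$\overline V=\PP^N$, all weights of $H^N(V)$ are at least $N+1$.

Let $p=N+1-k$. Since $N\le2k$, we have $2(p-1)\le N$. Every Hodge type
$(a,a')$ occurring in $H^N(V)$ has $a+a'\ge N+1$, and therefore
satisfies $a\ge p$ or $a'\ge p$. Thus $F^p$ and its complex conjugate
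together span each graded piece of $W_\bullet$. By induction on the
weight,
\begin{equation}\label{eq:span}
  H^N(V,\C)\,=\,F^p+\overline{F^p}~.
\end{equation}
By H2 and \eqref{eq:vanish}, integration over $\gamma$ annihilates
$F^p$. Since $\gamma$ is real, it also annihilates $\overline{F^p}$.
Hence $[\gamma]=0$.

\smallskip\noindent{\bf 2.} {\em $\alpha=k-\frac12$ with $k\in\N^*$.} We
add a variable $u$, and consider $Q'(\zeta,u)=Q(\zeta)-u^h$ on
$\C^{N+2}$, with Euler form $\Omega'$. The smooth variety
$Y=\{Q'=0,\ u\ne0\}\subset\PP^{N+1}$ is a finite unramified cover of
$\tilde V$, through $t=u^{h/2}$. Let $\gamma_Y$ be the sum of all lifts
of $\gamma^-$ to $Y$. The automorphism $u\mapsto e^{2\pi i/h}u$ of $Y$
covers $\iota$, so it changes $\gamma_Y$ into $-\gamma_Y$.

Replacing each point $[\zeta:u]$ of $\gamma_Y$ with the small circle
$[\zeta:(1+\epsilon e^{i\theta})u]$, we get a real $(N+1)$-cycle $\tau$
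in $\PP^{N+1}\setminus\{Q'=0\}$. Let $n,a\ge1$ be integers, and let
$R(\zeta)$ be homogeneous of degree $nh-a-N-1$. Taking the residue in
$u$, with the help of the local variable $u^h/Q$, we find
\begin{equation}\label{eq:res}
  \int_\tau\frac{R\,u^{a-1}\,\Omega'}{(Q')^{n}}\,=\,
  \pm\frac{2\pi i}{h}\binom{a/h-1}{n-1}
  \int_{\gamma_Y}\frac{R\,u^a\,\Omega}{Q^{n}}~.
\end{equation}
By the symmetry of $\gamma_Y$, the right-hand side vanishes unless
$a=h/2+qh$ with $q\in\N$. In that case, and for $n=k$, the last
integrand is the pullback of $RQ^q\,Q^{-\alpha}\Omega$, so the integral
vanishes by \eqref{eq:vanish}. Thus $\tau$ annihilates all forms with
denominator $(Q')^k$. Since $N+1\le2k$, the first step gives $[\tau]=0$.

We now use \eqref{eq:res} with $a=h/2$ and arbitrary $n\ge1$. The
binomial coefficient is not zero, so $\gamma^-$ annihilates all the
forms $RQ^{1/2-n}\Omega$. These are all the regular $N$-forms on the
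affine variety $\tilde V$ which are odd under $\iota$. The even ones are
annihilated by symmetry, and H3 gives $[\gamma^-]=0$.
\enpr

\section{Qualitative properties of the numerical measure}\label{s:main}

\subsection{The support}

\begin{thm}\label{th:supp}
Let $P$ be a homogeneous hyperbolic polynomial, and let $2\alpha\in\N^*$.
If $\dim W(P)\le2\alpha$, in particular if $d\le2\alpha$, then
\[
  \supp E_\alpha\,=\,K~,\qquad \supp\mu_P^\alpha\,=\,W(P)~.
\]
\end{thm}

\bepr
The two equalities are equivalent by homogeneity. By
Section~\ref{ss:elem} we may assume that $P$ is complete, so that
$d\le2\alpha$. If $d=0$, then $E_\alpha=x_+^{m\alpha-1}/\Gamma(m\alpha)$
and there is nothing to prove. Let $d\ge1$, and suppose that
$\supp E_\alpha\ne K$. As $K$ is the closure of its interior, L3
provides a point $x\in K\setminus\Sigma$ near which $E_\alpha$ vanishes.
We shall deduce that
\begin{equation}\label{eq:goal}
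  E_\beta(x)=0\quad\hbox{for all large }\beta\in\alpha+\N~,
\end{equation}
which contradicts Lemma~\ref{lem:large}. We use the notation of
Section~\ref{s:rep}, and distinguish two cases.

\smallskip\noindent{\bf 1.} {\em $m\alpha$ is an integer.} Let
$\tilde V$ be associated with $Q=P$ on $\PP^d$, and let $\tilde V_X$ be
its part above the hyperplane $\PP(X_\C)$. If $\alpha\notin\Z$, we lift
$D_x$ and $b_x$ to $\tilde V$ using the branch of $\log P$ chosen in
\eqref{def:g}.

If $R$ has degree $m\alpha-d$, then $\lambda=0$, and
Proposition~\ref{prop:rep} gives
\begin{equation}\label{eq:step1}
  R(\partial)E_\alpha(x)\,=\,c\int_{b_x}RP^{-\alpha}\,\Omega_X~.
\end{equation}
The left-hand side is zero. We apply Proposition~\ref{prop:hodge} with
$N=d-1$ to the restriction of $P$ to $X_\C$, which is not zero because
$P(w)\neq0$. We obtain a real $d$-chain $B$ in $\tilde V_X$ such that
$\partial B=b_x^-$. Then $\gamma=D_x^--B$ is a real cycle in $\tilde V$.
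Holomorphic $d$-forms vanish on $B$, since $B$ lies in a complex
hypersurface. By \eqref{eq:rep} and \eqref{eq:form}, there is therefore
a constant $c'\ne0$ such that
\begin{equation}\label{eq:step2}
  R(\partial)E_\beta(x)\,=\,\frac{c'}{\Gamma(\lambda)}
  \int_\gamma R\,\ell^{\lambda-1}P^{-\beta}\,\Omega
\end{equation}
whenever $\beta\in\alpha+\N$ and $\lambda=m\beta-d-\deg R\ge1$.

Taking $\beta=\alpha$ and $\lambda=1$, we see that $\gamma$ satisfies
\eqref{eq:vanish} with $N=d\le2\alpha$. Hence $[\gamma^-]=0$. Taking
$R=1$ and $\beta$ large in \eqref{eq:step2}, we get \eqref{eq:goal}.

\smallskip\noindent{\bf 2.} {\em $m\alpha$ is not an integer.} Then $m$
and $2\alpha$ are odd. Let $\tilde V$ be the double cover associated
with $Q=\ell P$, which has even degree. Let $s$ run along the contour
which comes from $+\infty$ to a small $\delta>0$, turns once around the
origin, and returns to $+\infty$. The points $[se+w(\eta)]$ avoid
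$\{Q=0\}$, and both ends of the contour are collapsed to $[e]$.
Continuing $Q^{1/2}=s^{1/2}P(se+w)^{1/2}$ along the contour, we obtain a
map from a $d$-sphere into $\tilde V$. Let $\gamma$ be the resulting
cycle.

For $\beta\in\alpha+\N$ and any homogeneous $R$, the number
$\lambda=m\beta-d-\deg R$ belongs to $\frac12+\Z$. The integral of
$s^{\lambda-1}g(s)$ along our contour is $e^{2\pi i\lambda}-1=-2$ times
the regularized integral over $(0,\infty)$. Hence \eqref{eq:step2} holds
again, with another constant $c'\neq0$, and now for every $R$. Moreover
$1/\Gamma(\lambda)\ne0$, and the integrand
$R\,\ell^{\lambda-1+\beta}Q^{-\beta}\Omega$ is a regular form on
$\tilde V$ which is odd under $\iota$.

For $\beta=\alpha$ and $\deg R=(m+1)\alpha-d-1$, the integrand is
$RQ^{-\alpha}\Omega$. Thus $\gamma$ satisfies \eqref{eq:vanish} with
$N=d$, and $[\gamma^-]=0$. Taking $R=1$, we get \eqref{eq:goal}.
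\enpr

In higher dimensions, the theorem limits the size of the holes in the
support.

\begin{cor}
Let $2\alpha\in\N^*$, and let $d$ be arbitrary. Every affine subspace of
$\R^d$ of codimension at most $2\alpha$ which meets $W(P)$ also meets
$\supp\mu_P^\alpha$.
\end{cor}

\bepr
Such a subspace is a fiber of a linear map $\pi:\R^d\to\R^{d'}$ with
$d'\le2\alpha$. By \eqref{eq:proj} and Theorem~\ref{th:supp},
$\pi(W(P))=\supp\pi_*\mu_P^\alpha\subset\pi(\supp\mu_P^\alpha)$.
\enpr

Lower order terms cannot create lacunas either.

\begin{cor}
Let $L$ be a polynomial which is hyperbolic in the direction $e_0$ in
the sense of G\aa rding, with complete principal part $P$. If $d\le2k$,
the forward fundamental solution $G$ of $L(\partial)^k$ has support $K$.
\end{cor}

\bepr
It is known that $G$ is supported in $K$ and analytic outside $\Sigma$
\cite[Section 7]{ABG1}. If its support is not $K$, then $G$ vanishes on
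a component $U$ of $K\setminus\Sigma$, which is an open cone. The
distribution $\epsilon^{d+1-mk}G(\epsilon x)$ has Laplace transform
$(\epsilon^mL(\zeta/\epsilon))^{-k}$. By hyperbolicity, the roots of
$t\mapsto L(te_0+i\theta)$ have real part at most some constant $t_1$,
for all real $\theta$. Hence $|\epsilon^mL(\zeta/\epsilon)|\ge
(1-\epsilon t_1)^m$ on $e_0+i\R^{d+1}$ for small $\epsilon>0$. The
rescaled distributions therefore converge to $E_k$ as $\epsilon\to0$. So
$E_k=0$ on $U$, which contradicts Theorem~\ref{th:supp}.
\enpr

\subsection{The singular support}

\begin{thm}\label{th:sing}
Let $P$ be a homogeneous hyperbolic polynomial in $d+1$ variables. If
$2\alpha\in\N^*$ and $d\le2\alpha+1$, the singular support and the
analytic singular support of $E_\alpha$ are both equal to $\Sigma$.
\end{thm}

\bepr
If $P$ is complete, $E_\alpha$ is analytic outside $\Sigma$ by
Proposition~\ref{prop:rep}. Otherwise $\Sigma=K$, and the same holds
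trivially. Conversely, let $\xi\ne0$. By L1, $K_\xi$ is orthogonal to
$\xi$. So either $P_\xi=1$, or $\dim W(P_\xi)\le d-1\le2\alpha$ and
Theorem~\ref{th:supp} applies to $P_\xi$. In both cases
$\supp E_\alpha(P_\xi)=K_\xi$, and Lemma~\ref{lem:loc} shows that
$K_\xi\subset\singsupp E_\alpha(P)$.
\enpr

Consider for instance \eqref{eq:det} with $d=2$, and let $A=A_1+iA_2$.
Then $P_\xi$ is the determinant of the pencil compressed to the kernel
of $\xi_0I_m+\xi_1A_1+\xi_2A_2$. The section of $K_\xi$ at time one is
the segment described by $\langle Au,u\rangle$ when $u$ runs over the
unit vectors of that kernel. By \cite[Lemma 2.2]{GS}, the union of these
segments is the set $\Sigma_A$ of critical values of the numerical map.
Hence $\singsupp\mu_A=\Sigma_A$ for every complex matrix $A$, as
conjectured in \cite{GS}.

\subsection{Polynomial regions}

\begin{thm}\label{th:poly}
Let $P$ be complete, $k\in\N^*$, and $1\le d\le2k+1$. For a connected
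component $U$ of $K\setminus\Sigma$, the following are equivalent:\\[1mm]
1) $E_k$ is a polynomial on $U$;\\[1mm]
2) at some point of $U$, all derivatives of $E_k$ of order $mk-d$ vanish
(a void condition if $mk<d$);\\[1mm]
3) Petrovsky's condition \eqref{eq:Pet} holds at some point of $U$;\\[1mm]
4) $E_n$ is a polynomial on $U$ for every $n\in\N^*$.\\[1mm]
In that case, 2) and 3) hold at every point of $U$.
\end{thm}

\bepr
Since $E_k$ is homogeneous of degree $mk-d-1$, property 1) implies 2) at
every point. By \eqref{eq:step1} and Proposition~\ref{prop:hodge} with
$N=d-1\le2k$, property 2) at a point implies 3) at the same point.

Assume that 3) holds at $x$. Let $n\in\N^*$, and let $R$ be homogeneous
with $\lambda=mn-d-\deg R\le0$. By Proposition~\ref{prop:rep} and
Cauchy's formula, $R(\partial)E_n(x)$ is a multiple of
$\oint_{|s|=\delta}s^{\lambda-1}g(s)\dd s$. Up to a constant, this is
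the integral of the closed form $R\,\ell^{\lambda-1}P^{-n}\Omega$ over a
small tube around $b_x$ in $\PP^d\setminus\{\ell P=0\}$. Since $b_x$
bounds, so does the tube, and the integral is zero. The Taylor series of
$E_n$ at $x$ is thus a polynomial, and 4) follows by analyticity.
Finally, 4) contains 1).
\enpr

\section{Examples}\label{s:examples}

The statements about $E_\alpha$ are invariant under linear changes of
variables, and we use whichever coordinates are convenient. Let
$\Box_n(\zeta)=\zeta_0^2-\zeta_1^2-\dots-\zeta_n^2$. By the classical
formula of M.~Riesz, $E_\alpha(\Box_n)$ is given in the forward cone by
\[
  \frac{c_{n,\alpha}}{\Gamma(\alpha-\frac{n-1}2)}\;
  \Box_n(x)^{\alpha-\frac{n+1}2}~,\qquad c_{n,\alpha}>0~,
\]
if $\alpha>\frac{n-1}2$. For $\alpha=\frac{n-1}2>0$, it is a positive
measure carried by the boundary of that cone (see e.g. \cite{SS}).

\medskip\noindent{\bf Example 1.} Let $2\alpha\in\N^*$, $d=2\alpha+1$ and
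$P=\Box_d$. Then $W(P)$ is the unit ball, while $\mu_P^\alpha$ is the
uniform measure on the unit sphere. So Theorem~\ref{th:supp} is optimal
for each $\alpha$.

\medskip\noindent{\bf Example 2.} Let $d=2\alpha+2$ and
$P(\zeta',u)=u\,\Box_{d-1}(\zeta')$. For $\alpha=1$ this is a well-known
example, attributed to K.~G.~Andersson. Denote the dual variables by
$(x',y)$. The distribution
\[
  E_\alpha\,=\,E_\alpha(\Box_{d-1})\otimes y_+^{\alpha-1}/\Gamma(\alpha)
\]
vanishes where $x'$ is interior to the forward cone. However, the
localization of $P$ at $\xi=(0,1)$ is $\Box_{d-1}$, so $\Sigma$ contains
$(x',0)$ for all such $x'$. So Theorem~\ref{th:sing} is also optimal for
each $\alpha$.

\medskip\noindent{\bf Example 3.} Let
$P(\zeta',\zeta'')=\Box_{2k+1}(\zeta')\,\Box_2(\zeta'')$, so that
$d=2k+4$. In the interior of $K$ we have $E_k=0$, whereas $E_{k+1}$ is a
nonzero multiple of $\Box_2(x'')^{k-1/2}$. Some restriction on $d$ is
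therefore needed in Theorem~\ref{th:poly}. We do not know whether that
theorem holds for $d=2k+2$ or $d=2k+3$.

\section{Perspectives}\label{s:persp}

The main open problem concerns the sign of the numerical measure. For
$d\ge2$ and $\alpha>0$, the Lorentz form has a nonnegative numerical
measure exactly when $\alpha\ge(d-1)/2$ \cite{SS}.
Theorem~\ref{th:supp} shows that this form is the worst case for
lacunas, and it is natural to conjecture that it is also the worst case
for positivity. Our argument shows that a whole family of periods cannot
vanish simultaneously, whereas positivity is a statement about a single
period, so another idea seems to be required.

Two smaller questions are closer to the present method. The first is
whether quadratic forms are the only polynomials with
$\supp E_\alpha\ne K$ in the borderline dimension $d=2\alpha+1$. In that
dimension the proof of \eqref{eq:span} misses exactly one Hodge type, so
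one has to decide when the cycle $\gamma$ can be a Hodge class. The
second is whether Theorem~\ref{th:supp} holds for all real
$\alpha>(d-1)/2$. If $2\alpha\notin\Z$, complex conjugation changes the
monodromy of $P^{-\alpha}$, and the vanishing of $E_\alpha$ no longer
gives information on the conjugate Hodge filtration.

\end{document}
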